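\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Au}{\mathcal A_{G,u}}
\newcommand{\mg}{\widehat G}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Galois groups of electrical networks and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

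\begin{abstract}
We determine the Galois group of the critical points of the master function of every complex hyperplane arrangement. In the 3-connected case it is the full symmetric group, with two families of exceptions: configurations on a rational normal curve and self-dual configurations. For the fixed-energy harmonic functions on an electrical network, the group is always a product of full symmetric groups. We also prove that the bounded chambers of a 3-connected real arrangement are connected through their walls, which answers a question of Lutz.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph, let $\partial\subsetneq V$ be an independent set of $m\ge2$ \emph{boundary nodes}, and let $u:\partial\to\R$ be injective. The \emph{Dirichlet arrangement} $\Au$ consists of the hyperplanes $x_v=x_w$, for $vw\in E$, in the affine space of functions $x:V\to\R$ extending $u$. Write $\mg$ for the graph obtained by making $\partial$ a clique, and $\beta$ for the beta invariant.

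The main theorem of Lutz \cite[Theorem 1.1]{lutz} matches the bounded chambers of $\Au$ with the \emph{compatible orientations} of $G$. These are the acyclic orientations with no interior source or sink and no directed path from a lower to a higher boundary value. There are $\beta(\mg)/(m-2)!$ of them, and this number is positive exactly when $\mg$ is 2-connected. Given energies $\e\in(0,\infty)^E$, each bounded chamber contains exactly one $\e$-harmonic function of Abrams and Kenyon \cite{ak}, and these functions are the critical points of the master function $\sum\e_{vw}\log(x_v-x_w)$ \cite[Theorem 1.4]{lutz}. They are algebraic functions of $\e$. We write $\Gal(\Au)$ for their Galois group over $\C(\e)$.

This paper determines how the compatible orientations are related to one another, both by Galois conjugation and by reversing edges.

\begin{thm}\label{thm:net}
Suppose that $\mg$ is 2-connected. For every choice of $u$, the following hold:
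\begin{enumerate}[(i)]
\item $\Gal(\Au)$ is a direct product of full symmetric groups, acting coordinatewise on a product of sets. It has one factor $\Sym_{\beta(M')}$ for each piece $M'$ in the 2-sum decomposition of the matroid of the cone over $\Au$.
\item If $\mg$ is 3-connected, then the nontrivial factors correspond to the components of $G\setminus\partial$. If moreover $G\setminus\partial$ is connected, as it must be when $m=2$, then $\Gal(\Au)$ is the full symmetric group of degree $\beta(\mg)/(m-2)!$.
\item If $\mg$ is 3-connected, then any two compatible orientations are joined by a sequence of compatible orientations in which each step reverses one edge.
\end{enumerate}
\end{thm}

Part (iii) answers \cite[Question 3.20]{lutz}. The case $m=2$ is due to Ossona de Mendez (see \cite[Theorem 7.1]{fmr}).

Parts (i) and (ii) have arithmetic content. For rational $u$ and positive rational $\e$, the Galois group of the field $\Q^{\mathrm{tr}}$ of totally real numbers acts on the compatible orientations \cite{ak,lutz}. Abrams and Kenyon conjectured that for 3-connected $\mg$ the action is transitive on a Zariski open set of parameters. Finkel \cite{finkel} recently showed that this is false as stated, but true outside a thin set in the sense of Serre. Finkel also found the group in two small cases and observed that it is not symmetric for complete bipartite networks. We identify the group for every network.

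\begin{cor}\label{cor:arith}
Suppose that $\mg$ is 2-connected and $u$ is rational. For all positive $\e\in\Q^E$ outside a thin set, the image of $\Gal(\Q^{\mathrm{tr}}/\Q)$ in the permutations of the compatible orientations is the whole group of Theorem \ref{thm:net}. In particular, this holds for a set of positive integer energies of density one.
\end{cor}

We deduce (i) and (ii) from a classification for all arrangements. Let $\A$ be an essential arrangement of $n-1$ affine hyperplanes in $\C^d$. Together with the hyperplane at infinity, they form a configuration of $n$ points in the dual space $\PP^d$, with a matroid $M$. Call $\A$ \emph{Veronese} if these points lie on a rational normal curve, and \emph{self-dual} if the configuration is its own Gale transform. For generic weights the master function has $\beta=\beta(M)$ critical points, and $\beta>0$ exactly when $M$ is connected.

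\begin{thm}\label{thm:all}
Suppose that $M$ is 3-connected and $n\ge4$.
\begin{enumerate}[(i)]
\item If $\A$ is Veronese, then $\Gal(\A)$ is $\Sym_{n-2}$ acting on the $d$-element subsets of an $(n-2)$-element set.
\item If $\A$ is self-dual and not Veronese, then $\Gal(\A)$ is the Weyl group of type $\mathsf D_{\beta/2}$ acting on the vectors $\pm e_1,\dots,\pm e_{\beta/2}$.
\item In every other case, $\Gal(\A)=\Sym_\beta$.
\end{enumerate}
If $M$ is merely connected, then $\Gal(\A)$ is the direct product of the groups of the pieces in its 2-sum decomposition.
\end{thm}

We know of earlier results only in special cases. See \cite[Example 8]{duff} for generic arrangements. The branch locus is studied in \cite{kkt}, where it is proved irreducible under a genericity hypothesis.

As in Harris \cite{harris}, the aim is to generate the group by transpositions. We show that each local monodromy acts as a reflection on the logarithms of the critical points. If it is not a transposition, then four critical points satisfy a relation $x_1x_2=x_3x_4$, and we prove that such a relation forces $\A$ to be Veronese or self-dual. The main outside inputs are an irreducibility theorem of Denham, Schulze and Walther \cite{dsw} and the linear Kneser theorem of Mirandola and Z\'emor \cite{mz}.

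Section \ref{sec:def} contains definitions, examples and the reduction to the 3-connected case. Section \ref{sec:ram} describes the local monodromy. In Section \ref{sec:prod} we prove Theorem \ref{thm:all}. In Section \ref{sec:dir} we prove Theorem \ref{thm:net}(i)--(ii) and Corollary \ref{cor:arith}. In Section \ref{sec:adj} we prove Theorem \ref{thm:net}(iii).

\section{Critical points and their Galois group}\label{sec:def}

\subsection{Subspaces and connectivity}

Fix a set $I$ of size $n\ge2$. We regard $\C^I$ as the algebra of functions on $I$, with unit group $\T$ and bilinear form $\ip ab=\sum a_ib_i$. For subspaces $A$ and $B$, let $AB$ be the span of all products, and put $A^2=AA$. For $t\in\C^I$, let $P_j(t)$ be the span of $1,t,\dots,t^j$.

For $F\subset I$, write $F^c$ for the complement and $1_F$ for the indicator vector. Write $A|_F$ for the projection of $A$ to $\C^F$, and $A^F$ for the space of vectors of $A$ supported in $F$. The matroid of $A$ has rank function $\rk F=\dim A|_F$ and connectivity function
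\[
\lambda_A(F)=\rk F+\rk F^c-\rk I=\dim A|_F-\dim A^F=\dim A/(A^F\oplus A^{F^c}).
\]
Thus $\lambda_A(F)=0$ if and only if $1_FA\subset A$. We call $A$ \emph{connected} if this happens only for $F=\emptyset$ and $F=I$. Equivalently, $sA\subset A$ only for constant $s$. We call $A$ \emph{3-connected} if in addition $n\ge4$ and $\lambda_A(F)\ge2$ whenever $|F|,|F^c|\ge2$. A 3-connected matroid has no circuit or cocircuit of size less than 3, and it stays connected when one element is deleted or contracted. For these and other matroid facts, see \cite{oxley}.

\subsection{Master functions}

Let $\A$ be an essential arrangement in $\C^d$ with defining functions $f_1,\dots,f_{n-1}$. Take $I=\{0,\dots,n-1\}$, and let $L\subset\C^I$ be the span of the vectors $(1,f_1(z),\dots,f_{n-1}(z))$ for $z\in\C^d$. Its dimension is $r=d+1$ and its matroid is $M$. Putting $\e_0=-\sum_{i\ge1}\e_i$ identifies the weights of the master function $\sum\e_i\log f_i$ with the points of
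\[
Z=\{\e\in\C^I:\e(I)=0\},\qquad\text{where }\e(F)=\sum_{i\in F}\e_i .
\]
The critical points then have the following description, which makes sense for any subspace $L$.

\begin{mydef}
A \emph{critical point} of $L$ for $\e\in Z$ is a point $[x]\in\PP L$ with $x\in\T$ and $\e/x\in L^\perp$.
\end{mydef}

Pairing $1_Fx$ with $\e/x$ shows that, for a critical point $[x]$,
\begin{equation}\label{eq:split}
1_Fx\in L\quad\Longrightarrow\quad\e(F)=0 .
\end{equation}

\begin{prop}[{\cite[Theorem 1.1]{ot} and \cite{crapo}}]\label{prop:ot}
If $L$ is connected, then for generic $\e$ it has exactly $\beta(L)\ge1$ critical points, where $\beta(L)$ is the beta invariant of its matroid.
\end{prop}

Let $L$ be connected. The pairs $([x],\e)$ with $[x]$ critical for $\e$ form a vector bundle $X$ over the arrangement complement $\PP(L\cap\T)$. So $X$ is a smooth irreducible affine variety of dimension $n-1$, and the projection $\mu:X\to Z$ has degree $\beta(L)$.

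Fix a small ball $U\subset Z$ over which $\mu$ is a covering of this degree. Let $\Omega$ index the sheets, and represent them by holomorphic maps $x_p:U\to L\cap\T$ for $p\in\Omega$. We write $\Gal(L)$, or $\Gal(\A)$, for the monodromy group of $\mu$. It acts transitively on $\Omega$, and it equals the Galois group of the normal closure of $\C(X)/\C(Z)$ \cite{harris}.

\begin{mydef}
The subspace $L$ is \emph{Veronese} if $L=gP_{r-1}(t)$ for some $g\in\T$ and some injective $t\in\C^I$. It is \emph{self-dual} if $L^\perp=cL$ for some $c\in\T$.
\end{mydef}

\begin{eg}[Veronese subspaces]\label{eg:ver}
Let $L=gP_{r-1}(t)$ with $r<n$, and put $w_i=\prod_{j\ne i}(t_i-t_j)^{-1}$. Lagrange interpolation gives $Z=wP_{n-2}(t)$ and $L^\perp=(w/g)P_{n-r-1}(t)$. In particular, $L^\perp$ is Veronese. A generic weight is $\e=wf(t)$ for a generic polynomial $f$ of degree $n-2$, and its critical points correspond to the monic factors of $f$ of degree $r-1$. Hence $\Gal(L)$ is $\Sym_{n-2}$ acting on the $(r-1)$-element sets of roots. This proves Theorem \ref{thm:all}(i).
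\end{eg}

\begin{eg}[The cube]
Let $I=\{\pm1\}^3$, and let $L$ be spanned by $1$ and the three coordinate functions $a,b,c$. Then $L^\perp=abc\,L$. The matroid is 3-connected and not uniform, and $\beta(L)=8$. By Theorem \ref{thm:all}(ii), $\Gal(L)$ is the Weyl group of type $\mathsf D_4$, of order 192.
\end{eg}

\subsection{2-sums}

Let $L$ be connected, and let $I=F_1\sqcup F_2$ with $|F_1|,|F_2|\ge2$ and $\lambda_L(F_1)=1$. Choose a functional $\phi$ on $L$ with kernel $L^{F_1}\oplus L^{F_2}$, and set
\[
L_j=\{(x|_{F_j},\phi(x)):x\in L\}\subset\C^{F_j\sqcup\{*\}}\qquad(j=1,2).
\]
The matroid of $L$ is the 2-sum of the matroids of $L_1$ and $L_2$, which are connected and isomorphic to minors of it \cite[Sections 7.1 and 8.3]{oxley}. Repeating the construction, we arrive at \emph{pieces} that either are 3-connected or have at most 3 elements. The latter have $\beta=1$.

\begin{prop}\label{prop:sum}
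We have $\Gal(L)=\Gal(L_1)\times\Gal(L_2)$, acting on the product of the two sets of critical points.
\end{prop}

\begin{proof}
For generic $\e$, a critical point has $\phi(x)\ne0$ by \eqref{eq:split}. The affine space $\{\phi=1\}\subset L$ is the product of the affine spaces $\{x_*=1\}\subset L_j$. On it, the master function is the sum of the master functions of the $L_j$ with weights $(\e|_{F_j},-\e(F_j))$. So the critical points of $L$ are the pairs of critical points of $L_1$ and $L_2$. Scaling $\e$ does not move critical points, so we may impose $\e(F_1)=1$. The two weights then vary independently, and each varies freely up to scale.
\end{proof}

\section{Ramification and reflections}\label{sec:ram}

In this section $L$ is connected. We describe generators of $\Gal(L)$ in Proposition \ref{prop:refl}, and we use them to separate critical points in Proposition \ref{prop:inj}.

A small loop around an irreducible hypersurface $D\subset Z$ permutes $\Omega$. The cycle lengths are the ramification indices of the extensions of $\ord_D$ to $\C(X)$. If the permutation is nontrivial, we call $D$ a \emph{branch divisor}, and we call the permutation and its conjugates \emph{local generators}. Since $Z$ is an affine space, the local generators generate $\Gal(L)$.

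\subsection{Critical points that leave the complement}

\begin{lem}\label{lem:bdry}
Let $v$ be a valuation of $\C(X)$ extending $\ord_D$. If $v(x_i/x_j)\ne0$ for some $i,j\in I$, then $v$ is unramified.
\end{lem}

\begin{proof}
We work with vectors over $\C(X)$. Scale $x$ so that $\min_iv(x_i)=0$, and put $y=\e/x$. Then $v(y_i)\ge-v(x_i)$. Let $\theta>0$ be one of the values $v(x_i)$, and let $F=\{i:v(x_i)\ge\theta\}$.

Fix a complement of $L^{F^c}$ in $L$, and write $x=a+b$ with $a\in L^{F^c}$ and $b$ in the complement. As $b$ is a fixed linear function of $x|_F$, all of its coordinates have valuation at least $\theta$. Since $\ip ay=0$, the element $\e(F^c)=\sum_{i\notin F}b_iy_i$ has positive valuation. Thus $D=\{\e(F)=0\}$. Distinct nested proper nonempty subsets of $I$ define distinct hyperplanes of $Z$, so $\theta$ is the only positive value among the $v(x_i)$.

Similarly write $y=a'+b'$ with $a'\in(L^\perp)^F$ and $b'$ in a fixed complement. Then $b'$ is a linear function of $y|_{F^c}$, so $v(b'_i)\ge0$ and $v(a'_i)\ge-\theta$ for all $i$. Choose $i\notin F$ and $j\in F$. Rescale $x$ so that $a_i=1$, and put $z=x_j=b_j$, so that $v(z)=\theta$.

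The tuple $(a,\,b/z,\,za',\,b')$ lies in the affine space of dimension $n-2$ cut out by $a_i=(b/z)_j=1$. Its affine coordinates $\zeta$ have nonnegative valuation, and $\C(X)=\C(\zeta,z)$. Since $aa'=0$,
\[
\e=ab'+(b/z)(za')+z(b/z)b'.
\]
So the residues of $\zeta$ generate a field containing $\C(D)$, which has transcendence degree $n-2$. They are therefore algebraically independent. Hence $v$ is trivial on $\C(\zeta)$ and has value group $\mathbb Z\theta$.

Finally,
\[
\e(F)=\ip{1_Fx}y=\ip{1_Fb}{b'}=z\ip{1_Fb/z}{b'} .
\]
The last pairing is a nonzero polynomial in $\zeta$, because $1_FL\not\subset L$. Thus $\theta=v(\e(F))=1$.
\end{proof}

By the lemma, every ramified valuation is centered on a divisor $R\subset X$, which we call a \emph{ramification divisor}. Near a general point $([x],\e)$ of $R$, the map $\mu$ has the form $(z_1,z_2,\dots)\mapsto(z_1^e,z_2,\dots)$ with $e\ge2$. At such a point $y=\e/x$ lies in $\T$, since each divisor $\{\e_i=0\}\subset X$ is a subbundle and hence reduced.

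For $c\in\C^I$, put
\[
K_c=\{z\in L:cz\in L^\perp\}.
\]
This is the radical of the symmetric form $\ip c{zz'}$ on $L$. Because $\e=xy$, the image of $d\mu$ is $yL+xL^\perp$, which has dimension $n-\dim K_{y/x}$. So at a general point of a ramification divisor over $D$,
\begin{equation}\label{eq:tan}
yL+xL^\perp\text{ is the tangent space of $D$ at $\e$},\qquad\text{and}\qquad\dim K_{y/x}=2 .
\end{equation}

\subsection{Local generators}

\begin{prop}\label{prop:refl}
Every local generator is a product $(p_1\,q_1)\cdots(p_\delta\,q_\delta)$ of disjoint transpositions. They can be labeled so that the ratio $x_{p_l}/x_{q_l}:U\to\T/\C^*$ does not depend on $l$.
\end{prop}

\begin{proof}
Let $\e$ be a general point of a branch divisor $D$, and let $t\in\C^I$ be orthogonal to the tangent space of $D$ at $\e$. By \eqref{eq:tan}, every ramification point $[x]$ over $\e$ satisfies
\begin{equation}\label{eq:t}
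tx\in L\qquad\text{and}\qquad ty\in L^\perp .
\end{equation}
Hence the functions $\omega_j=\ip\e{t^j}$ vanish on the conormal variety of $D\subset\C^I$ for $j=0,1,2$.

We claim that $\omega_3$ does not vanish identically there. The conormal variety is Lagrangian, so its ideal is closed under the Poisson bracket. We have $\{\omega_2,\omega_j\}=(j-2)\omega_{j+1}$. If $\omega_3$ vanished, then so would every $\omega_j$. Taking $t$ nonconstant and $F$ a level set of $t$, we would get $\e(F)=0$, and so $D=\{\e(F)=0\}$. Then \eqref{eq:t} would hold with $1_F$ in place of $t$, making $[x+s1_Fx]$ critical for $\e$ for all $s\ne-1$. This contradicts the local form of $\mu$ and proves the claim.

Now fix a nonconstant $t$. The disc $s\mapsto\e\cdot(1-st^2)$ lies in $Z$ because $\omega_2=0$, and it is transverse to $D$ because $\omega_3\ne0$. By \eqref{eq:t}, each ramification point $[x]$ over $\e$ gives two distinct critical points
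\[
[\,x(1+\sqrt s\,t)\,]\qquad\text{and}\qquad[\,x(1-\sqrt s\,t)\,]
\]
over this disc. A loop around $s=0$ exchanges them, so $e=2$. Their ratio does not depend on $x$. As $\e$ varies in $D$ the discs fill an open set, so the equality of the ratios persists under analytic continuation.
\end{proof}

\begin{prop}[{\cite[Main Theorem]{dsw}}]\label{prop:dsw}
If $L$ is 3-connected, then the variety $\Delta=\{c\in\C^I:\dim K_c\ge2\}$ is irreducible of codimension 3.
\end{prop}

\begin{cor}\label{cor:conj}
If $L$ is 3-connected, then all local generators are conjugate.
\end{cor}

\begin{proof}
The set $\{(c,x):\dim K_c=2,\ x\in K_c\}$ is a vector bundle of rank 2 over an open subset of $\Delta$. If nonempty, it is irreducible of dimension $n-1$. Let $R$ be a ramification divisor. By \eqref{eq:tan}, the pairs $(\e/x^2,x)$ with $([x],\e)$ general in $R$ form an $(n-1)$-dimensional subset of this bundle. So $R$ is the closure of the image of the bundle under $(c,x)\mapsto([x],cx^2)$. Hence there is at most one branch divisor.
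\end{proof}

\begin{prop}\label{prop:inj}
Let $L$ be 3-connected and let $p\ne q$. For general $\e\in U$, the vector $x_p/x_q$ is an injective function on $I$.
\end{prop}

\begin{proof}
Suppose that $x_{p,i}/x_{p,j}=x_{q,i}/x_{q,j}$ on all of $U$, with $i\ne j$. For $o\in\Omega$, let $\xi_o$ be the vector of 1-forms $d\log(x_{o,l}/x_{o,j})$, indexed by $l\in I$. Let $W$ be the complex span of the differences of the $\xi_o$. The group $\Gal(L)$ acts linearly on $W$ by analytic continuation.

By Proposition \ref{prop:refl}, each local generator $\tau$ has a vector $\alpha_\tau\in W$ such that $\tau\xi_o-\xi_o\in\{0,\pm\alpha_\tau\}$ for all $o$. These vectors span $W$ by transitivity. By Corollary \ref{cor:conj}, they form one orbit up to sign.

The vector $w=\xi_p-\xi_q$ lies in the submodule $W_0$ of vectors whose $i$th coordinate is zero. It is nonzero. Indeed, otherwise $x_p/x_q$ would be proportional to a fixed vector $s$. As $[x_q]$ fills an open subset of $\PP L$, we would have $sL\subset L$, so $s$ would be constant and $p=q$.

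The sum of the translates of $w$ is zero, so some $\tau$ moves $w$. Then $\tau w-w$ is a nonzero multiple of $\alpha_\tau$, whence $W_0=W$. Thus all branches of $x_i/x_j$ are constant multiples of each other. It follows that $x_i/x_j$ takes the same value under all valuations of $\C(X)$ that extend the order of vanishing along $\{\e_i=0\}\subset Z$.

On the other hand, $X$ is birational to $(L\times L^\perp)/\C^*$, with $\e=xy$. The contraction and the deletion of $i$ are connected. By Proposition \ref{prop:ot}, the divisors $\{x_i=0\}$ and $\{y_i=0\}$ therefore both dominate $\{\e_i=0\}$. The function $\e_i$ vanishes to order 1 on each, whereas $x_i/x_j$ vanishes to orders 1 and 0 respectively. This is a contradiction.
\end{proof}

\section{Products of subspaces and the classification}\label{sec:prod}

We prove Proposition \ref{prop:par} below and deduce Theorem \ref{thm:all} from it. We use the following form of Kneser's theorem.

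\begin{prop}[{\cite[Theorem 3.3]{mz}}]\label{prop:kneser}
If $A,B\subset\C^I$ are nonzero subspaces and $AB$ is connected, then $\dim AB\ge\dim A+\dim B-1$.
\end{prop}

\subsection{Recognizing Veronese subspaces}

Lemma \ref{lem:chain}(ii) is essentially contained in \cite[Section 4]{mz}. Lemma \ref{lem:cast} is Castelnuovo's lemma with connectivity in place of general position, and its last step also follows \cite[Section 4]{mz}.

\begin{lem}\label{lem:chain}
Let $t$ be injective, and let $A$ be a subspace of dimension $k\ge1$ containing no coordinate vector. Put $A_j=\{g:gP_j(t)\subset A\}$.
\begin{enumerate}[(i)]
\item If $A_j\ne0$, then $\dim A_{j+1}<\dim A_j$.
\item If $\dim A_1\ge k-1$, then $A=gP_{k-1}(t)$ for some $g$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $A_{j+1}$ is the kernel of the map $A_j\to\C^I/A_j$ given by $g\mapsto tg$. If this map is zero, then $A_j$ is stable under every $1_{\{i\}}$, so $A_j=0$. This proves (i).

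For $j\ge1$ the image lies in $A_{j-1}/A_j$, so the differences $\dim A_j-\dim A_{j+1}$ are nonincreasing. In (ii) they are at most 1, so there is a nonzero $g\in A_{k-1}$. Since $gP_{k-1}(t)$ contains no coordinate vector, the support of $g$ has more than $k$ elements. Hence $\dim gP_{k-1}(t)=k$.
\end{proof}

\begin{lem}\label{lem:cast}
Let $K$ be 3-connected of dimension $k$. If $K^2$ is connected and $\dim K^2\le2k-1\le n-2$, then $K$ is Veronese.
\end{lem}

\begin{proof}
We first show that the support $S$ of any nonzero vector of $(K^2)^\perp$ satisfies $|S|\ge2k$ and $\dim K|_S=k$. We may assume that $S$ is minimal, so that $\dim K^2|_S=|S|-1$. Let $\rho=\dim K|_S\ge1$. The space $K|_S$ is isotropic for a nondegenerate form on $\C^S$, so $|S|\ge2\rho$. It remains to show that $\rho=k$.

Suppose not, and let $J=K^{S^c}$, which has dimension $k-\rho>0$. Since $JK\subset K^2$ vanishes on $S$,
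\[
\dim JK\le(2k-1)-(2\rho-1)=2\dim J .
\]
Partition the support of $JK$ into sets $F_l$ such that $JK=\bigoplus1_{F_l}JK$ and each $(JK)|_{F_l}$ is connected. Put $j_l=\dim J|_{F_l}\ge1$ and $k_l=\dim K|_{F_l}$. If $j_l=k_l$, then $1_{F_l}K^2=1_{F_l}JK\subset K^2$, which is impossible as $K^2$ is connected. So $k_l\ge j_l+1$, and Proposition \ref{prop:kneser} gives
\[
\dim JK\ge\sum_l(j_l+k_l-1)\ge2\sum_lj_l\ge2\dim J .
\]
Equality holds throughout. Thus $J=\bigoplus1_{F_l}J$ and $k_l=j_l+1$, whence $\lambda_K(F_1)\le1$. But $|F_1|\ge k_1\ge2$ and $|F_1^c|\ge|S|\ge2$. This contradicts 3-connectivity.

Now take any $S\subset I$ of size $2k+1$. There is a 2-dimensional subspace of $(K^2)^\perp$ supported in $S$, and each of its nonzero vectors has at most one zero on $S$. So it has a basis $c_1,c_2$ such that $c_1$ has no zero on $S$ and $t=c_2/c_1$ is injective on $S$.

The space $A=K|_S$ has dimension $k$. It contains no coordinate vector, since $c_1\perp A^2$. Also $c_1(A+tA)\perp A$, so $\dim(A+tA)\le k+1$ and $\dim A_1\ge k-1$. By Lemma \ref{lem:chain}, $A=gP_{k-1}(t)$. Here $g$ has no zero on $S$, because $K$ has full support.

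Let $z_0,\dots,z_{k-1}$ be the basis of $K$ with $z_l|_S=gt^l$. Since $\dim A^2=2k-1$, restriction to $S$ is injective on $K^2$. Hence $z_az_b$ depends only on $a+b$. These are the equations of the rational normal curve, so the points $(z_{0,i}:\dots:z_{k-1,i})$, for $i\in I$, lie on it. They are distinct by 3-connectivity. Choosing a coordinate on the curve that is finite at these points shows that $K$ is Veronese.
\end{proof}

\begin{lem}\label{lem:conic}
Let $L$ be 3-connected. Consider the vectors $gg'f(t)$, where $t$ is injective, $f$ is a polynomial of degree at most 4, and
\[
gP_2(t)\subset L,\qquad g'P_2(t)\subset L^\perp .
\]
If these vectors are Zariski dense in $Z$, then $L$ is Veronese.
\end{lem}

\begin{proof}
Let $A_t$ and $B_t$ be the spaces of all such $g$ and $g'$. Stratify the injective vectors $t$ by the pair $(\dim A_t,\dim B_t)$. Some irreducible component $\Theta$ of some stratum already yields a dense subset of $Z$. Fix a general $t\in\Theta$. Put $A=A_t$ and $B=B_t$, and let $N$ be the tangent space of $\Theta$ at $t$. Denote their dimensions by $a$, $b$ and $\nu$. By density, $a,b\ge1$, and no form $\e(F)$ with $\emptyset\ne F\ne I$ vanishes on $ABP_4(t)$.

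Replacing $t$ by a M\"obius transform $(s_1t+s_2)/(s_3t+s_4)$ multiplies $A_t$ and $B_t$ by $(s_3t+s_4)^2$. So transforms near the identity preserve $\Theta$ near $t$, and $P_2(t)\subset N$. The tuples $(t,g,g',f)$ over $\Theta$ form a variety of dimension $\nu+a+b+5$. The general fibers of its map to $Z$ have dimension at least 5, on account of these transforms and the scalings of $g$ and $g'$. Therefore
\begin{equation}\label{eq:low}
\nu+a+b\ge n-1 .
\end{equation}

Next let
\[
Y=\{(h_0,h_1,h_2)\in L\oplus L\oplus L:\ t^2h_0-2th_1+h_2=0\}.
\]
Since $(L+tL+t^2L)^\perp=B$, we have $\dim Y=3r-n+b$. The map $Y\to\C^I$ given by $h\mapsto h_1-th_0$ has kernel $\{(g,tg,t^2g):g\in A\}$. So its image $Y'$ has dimension $3r-n+b-a$. If $w=h_1-th_0\in Y'$, then $tw=h_2-th_1$, so both $w$ and $tw$ lie in $L+tL$. That space is orthogonal to $BP_1(t)$. Hence $Y'\perp BP_2(t)$.

Given $g\in A$ and $\dot t\in N$, move $t$ along $\Theta$ with velocity $\dot t$, and move $g$ with it inside the vector bundle of the spaces $A_t$. The derivatives
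\[
h_0=\dot g,\qquad h_1=\dot gt+g\dot t,\qquad h_2=\dot gt^2+2gt\dot t
\]
of $g$, $gt$ and $gt^2$ form a point of $Y$ with $h_1-th_0=g\dot t$. Thus $AP_2(t)\subset AN\subset Y'$.

If $1_FAN\subset AN$, then $1_FAP_2(t)\perp BP_2(t)$, so $\e(F)$ vanishes on $ABP_4(t)$. Hence $AN$ is connected. Proposition \ref{prop:kneser} gives the first inequality below, and exchanging $L$ with $L^\perp$ gives the second:
\[
a+\nu-1\le3r-n+b-a,\qquad b+\nu-1\le3(n-r)-n+a-b .
\]
Their sum is $a+b+2\nu-2\le n$. With \eqref{eq:low}, this gives $\nu\le3$ and $a+b\ge n-4$. So $a\ge r-2$ or $b\ge n-r-2$.

In the first case, Lemma \ref{lem:chain}(i) shows that the vectors $g$ with $gP_1(t)\subset L$ form a space of dimension at least $r-1$. Then $L$ is Veronese by Lemma \ref{lem:chain}(ii). In the second case $L^\perp$ is Veronese, and so is $L$ by Example \ref{eg:ver}.
\end{proof}

\subsection{Multiplicative relations among critical points}

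\begin{prop}\label{prop:par}
Let $L$ be 3-connected and not Veronese. Suppose that $p,q,p',q'\in\Omega$ are distinct and that $x_px_q=x_{p'}x_{q'}$ as maps $U\to\T/\C^*$. Then $c=\e/(x_px_q)$ satisfies $cL=L^\perp$ for general $\e\in U$.
\end{prop}

\begin{proof}
Write $x=x_p$ and $x'=x_q$, normalized to equal 1 at a fixed element of $I$. Put $K=K_c$. After shrinking $U$, we may assume the following:
\begin{enumerate}[(a)]
\item $k=\dim K$ is constant, and $\e\mapsto c$ is a submersion onto a manifold $C$;
\item $\e(F)\ne0$ whenever $\emptyset\ne F\ne I$;
\item the ratio of any two distinct critical points is injective (Proposition \ref{prop:inj}).
\end{enumerate}
We have $x\in K$ because $cx=\e/x'\in L^\perp$. Likewise $x',x_{p'},x_{q'}\in K$. If $k=2$, then $s=x'/x$ would satisfy an equation $s=(a+bs)(a'+b's)$ with scalar coefficients and $bb'\ne0$. So $s$ would take at most two values, contrary to (c). Hence $k\ge3$.

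\emph{Step 1: $\dim K^2\le2k-1$.} The weight $\e=cxx'$ is determined by $c$ and two points of an affine hyperplane of $K_c$. So $n-1\le\dim C+2(k-1)$. Let $z,z'\in K$. Move $c$ along $C$, and move $z$ with it inside $K_c$. Differentiating $\ip c{zz'}=0$ gives $\ip{\dot c}{zz'}=-\ip{cz'}{\dot z}=0$. Thus $K^2$ is orthogonal to the tangent space of $C$, and $\dim K^2\le n-\dim C\le2k-1$.

\emph{Step 2: $K^2$ is connected and $K$ is 3-connected.} Let $\emptyset\ne F\ne I$. We have $c\perp K^2$ and $\ip c{1_Fxx'}=\e(F)\ne0$, so $1_FK^2\not\subset K^2$. By \eqref{eq:split}, neither $x$ nor $x'$ lies in $K^F\oplus K^{F^c}$, so $\lambda_K(F)\ge1$.

Suppose that $\lambda_K(F)=1$ with $|F|,|F^c|\ge2$. Rescale $x'$ and $c$ so that $x'-x\in K^F\oplus K^{F^c}$. Then
\[
z=1_Fx'+1_{F^c}x\qquad\text{and}\qquad z'=1_Fx+1_{F^c}x'
\]
lie in $K$, and $zz'=xx'$. So $\e/z=cz'\in L^\perp$, and $[z]$ is a critical point. But $z/x$ is constant on $F^c$ and $z/x'$ is constant on $F$. By (c), $[x]=[z]=[x']$, a contradiction.

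\emph{Step 3: $n\le2k$.} Suppose not. By Lemma \ref{lem:cast}, for each $\e\in U$ we have $K=gP_{k-1}(t)$ with $t$ injective. Factoring polynomials, write
\[
x=g\,\varphi_1(t)\varphi_2(t),\qquad x'=g\,\psi_1(t)\psi_2(t),
\]
where $\varphi_1,\psi_1$ have degree at most $k-3$ and $\varphi_2,\psi_2$ have degree at most 2. Then $g\varphi_1(t)P_2(t)\subset L$ and $cg\psi_1(t)P_2(t)\subset L^\perp$. So every $\e=cxx'\in U$ has the form in Lemma \ref{lem:conic}, and $L$ is Veronese. This contradicts our hypothesis.

Finally, $K\subset L$ and $cK\subset L^\perp$, while $\dim L+\dim L^\perp=n\le2k$. Both inclusions are therefore equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Part (i) is Example \ref{eg:ver}, and the last assertion is Proposition \ref{prop:sum}. Assume that $L$ is 3-connected and not Veronese. Let $\tau=(p_1\,q_1)\cdots(p_\delta\,q_\delta)$ be a local generator, labeled as in Proposition \ref{prop:refl}. For each $l\ne1$ we have $x_{p_1}x_{q_l}=x_{p_l}x_{q_1}$ up to scale, so Proposition \ref{prop:par} gives
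\begin{equation}\label{eq:sd}
\frac{\e}{x_{p_1}x_{q_l}}\,L=L^\perp .
\end{equation}
If $L$ is not self-dual, it follows that $\delta=1$. A transitive group generated by transpositions is the full symmetric group. This proves (iii).

Now let $L^\perp=c_0L$ with $c_0\in\T$. Then $n=2r$. Also $r\ge3$, since a 3-connected subspace of dimension 2 is Veronese. The rule $[x_{\bar p}]=[\e/(c_0x_p)]$ defines an involution of $\Omega$ commuting with $\Gal(L)$. It has no fixed point, because the vectors $c_0x^2$ with $x\in L$ form a set of dimension $r<n-1$.

No transposition $(p\,\bar p)$ occurs in $\tau$. Indeed, at the corresponding ramification point $y/x$ would be proportional to $c_0$, giving $K_{y/x}=L$, contrary to \eqref{eq:tan}. So $\tau$ contains the two distinct transpositions $(p_1\,q_1)$ and $(\bar p_1\,\bar q_1)$. As $L$ is connected, \eqref{eq:sd} forces $\e/(x_{p_1}x_{q_l})$ to be proportional to $c_0$. That is, $q_l=\bar p_1$ for every $l\ne1$. Hence $\tau=(p_1\,q_1)(\bar p_1\,\bar q_1)$.

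Identify $\Omega$ with $\{\pm e_1,\dots,\pm e_{\beta/2}\}$ so that the involution is negation. The local generators become reflections in roots $e_i\pm e_j$ with $i\ne j$. By transitivity, the pairs $ij$ that occur form a connected graph. After changing the signs of some $e_i$, the roots along a spanning tree have the form $e_i-e_j$, and their reflections generate $\Sym_{\beta/2}$. This group is not transitive on $\Omega$, so some root $e_i+e_j$ occurs as well. Together these reflections generate the Weyl group of type $\mathsf D_{\beta/2}$. This proves (ii).
\end{proof}

\section{Dirichlet arrangements}\label{sec:dir}

We show that Dirichlet arrangements avoid the exceptional groups. The matroid $M$ of the cone over $\Au$ has ground set $E\sqcup\{0\}$. The element $0$ is represented by a variable $x_0$. An edge is represented by $x_v-x_w$ if both of its ends are interior, and by $x_v-u(j)x_0$ if it joins $v$ to $j\in\partial$. If $\mg$ is 2-connected, then $\beta(M)=\beta(\mg)/(m-2)!$ is positive \cite{lutz}, so $M$ is connected.

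\begin{lem}\label{lem:minor}
Let $M'$ be a 3-connected minor of $M$, with rank $r\ge3$ and $n\ge r+3$ elements. Then $M'$ is neither uniform nor equal to its dual.
\end{lem}

\begin{proof}
Consider lists of linear forms in which each form is a multiple of $x_0$, of $x_v-x_w$, or of $x_v-ax_0$, where $v,w\ne0$ and $a$ is a scalar. Setting one form equal to zero gives another such list; if that form is $x_0$, we rename one of the remaining variables $x_0$. Every minor arises by contracting an independent set and deleting a coindependent set. So $M'$ is represented by such a list in variables $x_0,\dots,x_{r-1}$, and no two of its forms are proportional.

For $1\le v\le r-1$, let $S_v$ be the set of forms involving $x_v$. It is a nonempty union of cocircuits, and $|S_v\cap S_w|\le1$ for $v\ne w$.

Suppose that $M'$ equals its dual. A circuit and a cocircuit never share exactly one element, so the sets $S_v$ are disjoint. Then $S_1$ has rank at most 2 and its complement has rank at most $r-1$. As $|S_1|,|S_2|\ge3$, this contradicts 3-connectivity.

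Suppose that $M'$ is uniform. Then $|S_v|\ge n-r+1$ for each $v$. The forms $x_v-x_w$ span a space of dimension at most $r-2$, so there are at most $r-2$ of them. Hence $n\ge(r-1)(n-r+1)-(r-2)$. This says that $(r-2)(n-r-1)\le1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}(i)]
By Proposition \ref{prop:sum}, it suffices to treat a 3-connected piece. Its matroid is isomorphic to a minor of $M$. If its rank or corank is 2, then it is Veronese, and the action in Theorem \ref{thm:all}(i) is that of the full symmetric group. Otherwise it is neither Veronese nor self-dual by Lemma \ref{lem:minor}, and Theorem \ref{thm:all}(iii) applies.
\end{proof}

The matroids $M$ are studied in \cite{lutz2}, and we make no claim of novelty for the next lemma.

\begin{lem}\label{lem:3c}
If $\mg$ is 3-connected and $G\setminus\partial$ is connected, then $M$ is 3-connected.
\end{lem}

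\begin{proof}
Interior vertices have degree at least 3, so $M$ has at least 4 elements. Suppose that $E\sqcup\{0\}=F\sqcup F'$, with $0\in F'$ and $|F|,|F'|\ge2$, and that the spans of $F$ and $F'$ meet in dimension at most 1.

Represent the edges of $\mg$ by the forms $x_v-x_w$ on $\C^V$. The cycle matroid of $\mg$ is 3-connected, so the span of $F$ meets the span of the other edges of $\mg$ in dimension at least 2. The substitution $x_j=u(j)x_0$, for $j\in\partial$, maps this intersection into the intersection of the spans of $F$ and $F'$. It therefore kills a nonzero form in the span of $F$. Such a form involves only boundary variables, so $F$ contains a path between two boundary nodes. Hence $x_0$ lies in the span of $F$.

The spans of $F$ and $F'$ thus meet exactly in $\C x_0$, and $M/0$ is disconnected. But $M/0$ is the cycle matroid of the loopless multigraph obtained from $G$ by merging $\partial$ to one vertex. That vertex is not a cut vertex, because $G\setminus\partial$ is connected. No other vertex is a cut vertex, because $\mg$ is 2-connected. This is a contradiction.
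\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}(ii)]
For each component of $G\setminus\partial$, let $G_l$ be the network formed by the edges that meet it. If $G_l\ne G$, then the boundary of $G_l$ separates $\mg$ and so has at least 3 nodes. In particular, there is only one component when $m=2$.

Each $\mg_l$ is 3-connected, since a path of $\mg$ that leaves $\mg_l$ and returns can be rerouted through the boundary clique of $\mg_l$. By Lemma \ref{lem:3c} and part (i), $\Gal(\A_{G_l,u})$ is a full symmetric group. Its degree is at least 2, by deletion--contraction for the beta invariant of a 3-connected matroid. The arrangement $\Au$ is the product of the arrangements $\A_{G_l,u}$, whose master functions involve disjoint sets of variables and weights. So $\Gal(\Au)$ is the product of their groups.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:arith}]
The Galois group over $\Q(\e)$ contains $\Gal(\Au)$. The splittings in Proposition \ref{prop:sum} are defined over $\Q$, so it is also contained in the product of symmetric groups in Theorem \ref{thm:net}(i). The two groups are therefore equal. By Hilbert's irreducibility theorem, the group is unchanged by specializing $\e$ outside a thin set, and thin sets have density zero among integer points \cite[Sections 3.3--3.4]{serre}. For positive rational $\e$, the critical points are totally real and correspond to the compatible orientations \cite[Theorems 1.1 and A.1]{lutz}.
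\end{proof}

\begin{eg}[Scattering equations]
Let $m=2$ and $\mg=K_{d+2}$ with $d\ge2$. The complement of $\Au$ in $\C^d$ is the moduli space $\mathcal M_{0,d+3}$, and the critical point equations are the scattering equations of \cite{chy}. By Theorem \ref{thm:net}(ii), their Galois group is the full symmetric group on the $d!$ solutions. In particular, they cannot be solved by radicals for $d\ge3$.
\end{eg}

\section{Adjacency of bounded chambers}\label{sec:adj}

Two chambers are \emph{adjacent} if exactly one hyperplane separates them. We prove Theorem \ref{thm:adj} below, which implies Theorem \ref{thm:net}(iii). We use Varchenko's theorem \cite[Theorem 1.2.1]{varchenko}: for a real essential arrangement with positive weights, the master function has one critical point in each bounded chamber and no other critical points.

\begin{thm}\label{thm:adj}
Let $\A$ be a real essential arrangement whose matroid $M$ is 3-connected, with $n\ge4$. Then the adjacency graph $\Gamma$ of its bounded chambers is connected.
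\end{thm}

\begin{proof}
For conductances $\gamma\in(0,\infty)^{n-1}$, let $h=h(\gamma)\in\R^d$ be the unique minimizer of $\sum\gamma_if_i^2$. It depends continuously on $\gamma$ and is characterized by
\begin{equation}\label{eq:harm}
\sum_i\gamma_if_i(h)\,df_i=0 .
\end{equation}
If $h$ lies in a chamber, then it is critical for the positive weights $\gamma_if_i(h)^2$, so the chamber is bounded. Every bounded chamber occurs: its critical point $z$ for the weights $(1,\dots,1)$ equals $h(\gamma)$ for $\gamma_i=f_i(z)^{-2}$.

For nonempty $F\subset I\setminus\{0\}$, let $\Sigma_F$ be the semialgebraic set of $\gamma$ for which $f_i(h)=0$ exactly when $i\in F$. A point of $\Sigma_F$ is determined by three pieces of data:
\begin{enumerate}[(a)]
\item the point $h$, which lies in a flat of dimension $r-1-\rk F$;
\item the linear dependence \eqref{eq:harm} among the $df_i$ with $i\in F^c\setminus\{0\}$, which lies in a space of dimension $|F^c|-\rk F^c$;
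\item the $|F|$ conductances indexed by $F$.
\end{enumerate}
Therefore $\dim\Sigma_F\le n-1-\lambda_L(F)$. If $\Sigma_F$ is nonempty, then $|F^c|\ge2$, as otherwise $0$ would be a coloop of $M$. So every $\Sigma_F$ has codimension at least 1, and its codimension is at least 2 when $|F|\ge2$.

It follows that $h(\gamma)$ lies in a chamber for a dense set of $\gamma$. It also follows that the closed set $\Sigma=\bigcup_{|F|\ge2}\Sigma_F$ does not disconnect the orthant. For $\gamma\notin\Sigma$, some neighborhood of $h(\gamma)$ meets only one chamber or only two adjacent chambers. So the chambers containing $h(\gamma')$, for $\gamma'$ near $\gamma$, determine a single component of $\Gamma$. This component is a locally constant function of $\gamma\notin\Sigma$, and hence constant. Since every bounded chamber occurs, $\Gamma$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:net}(iii)]
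Under the bijection of \cite[Theorem 1.1]{lutz}, two bounded chambers are adjacent exactly when their orientations differ in one edge. The graph $\Gamma$ of $\Au$ is the Cartesian product of the graphs of the arrangements $\A_{G_l,u}$ from the proof of part (ii). Each factor is connected by Lemma \ref{lem:3c} and Theorem \ref{thm:adj}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ak} A.~Abrams and R.~Kenyon. Fixed-energy harmonic functions. \emph{Discrete Anal.}, Paper No.~18, 2017.

\bibitem{chy} F.~Cachazo, S.~He, and E.~Y. Yuan. Scattering equations and Kawai--Lewellen--Tye orthogonality. \emph{Phys. Rev. D}, 90:065001, 2014.

\bibitem{crapo} H.~H. Crapo. A higher invariant for matroids. \emph{J. Combin. Theory}, 2:406--417, 1967.

\bibitem{fmr} H.~de Fraysseix, P.~Ossona de Mendez, and P.~Rosenstiehl. Bipolar orientations revisited. \emph{Discrete Appl. Math.}, 56:157--179, 1995.

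\bibitem{dsw} G.~Denham, M.~Schulze, and U.~Walther. Matroid connectivity and singularities of configuration hypersurfaces. \emph{Lett. Math. Phys.}, 111, 2021. arXiv:1902.06507.

\bibitem{duff} T.~Duff. A Galois-theoretic complexity measure for solving systems of algebraic equations. arXiv:2503.17884, 2025.

\bibitem{finkel} B.~Finkel. Galois actions on energy-harmonic functions. arXiv:2611.00990, 2026.

\bibitem{harris} J.~Harris. Galois groups of enumerative problems. \emph{Duke Math. J.}, 46:685--724, 1979.

\bibitem{kkt} L.~Kayser, A.~Kretschmer, and S.~Telen. Logarithmic discriminants of hyperplane arrangements. \emph{Le Matematiche}, 80:325--346, 2025.

\bibitem{lutz} B.~Lutz. Electrical networks and hyperplane arrangements. \emph{Adv. in Appl. Math.}, 110, 2019. arXiv:1709.01227.

\bibitem{lutz2} B.~Lutz. Matroids arising from electrical networks. arXiv:1809.10100, 2018.

\bibitem{mz} D.~Mirandola and G.~Z\'emor. Critical pairs for the product Singleton bound. \emph{IEEE Trans. Inform. Theory}, 61:4928--4937, 2015. Numbering follows arXiv:1501.06419.

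\bibitem{ot} P.~Orlik and H.~Terao. The number of critical points of a product of powers of linear functions. \emph{Invent. Math.}, 120:1--14, 1995.

\bibitem{oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second edition, 2011.

\bibitem{serre} J.-P. Serre. \emph{Topics in Galois Theory}. A~K Peters, second edition, 2008.

\bibitem{varchenko} A.~Varchenko. Critical points of the product of powers of linear functions and families of bases of singular vectors. \emph{Compositio Math.}, 97:385--401, 1995.

\end{thebibliography}

\end{document}
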